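# One averaging inequality for the well-posedness of fractional dissipative equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the well-posedness theorems of Miao, Yuan and Zhang for $u_t+(-\Delta)^\alpha u=F(u)$ in Lebesgue and Besov spaces. A single contraction shows that the rescaled $L^p$ norms of the nonlinear part of the solution are all bounded by one average of time dilates of a norm of the free solution. The space-time estimates, the weighted estimates and continuity at $t=0$ then pass directly from the free solution to the nonlinear one.

## 1. The theorems

Let $\alpha>0$, $m=2\alpha$, $\kappa=n/m$ and $S(t)=\exp(-t(-\Delta)^\alpha)$. On $\mathbb R^n$ consider
$$u_t+(-\Delta)^\alpha u=\sum_k Q_kf_k(u),\qquad u(0)=\varphi .$$
The sum is finite. Each $Q_k$ is a Fourier multiplier whose symbol is smooth off the origin and homogeneous of degree $d_k\in[0,m)$. We assume that
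$$f_k(0)=0,\qquad |f_k(y)-f_k(z)|\le C(|y|+|z|)^{b_k}|y-z|,\qquad b_k>0 .$$
Put
$$\delta_k=\frac{d_k}m,\qquad r_k=\frac{nb_k}{m-d_k},\qquad r_*=\max_k r_k,\qquad b=\max_k b_k .$$
A *solution* means a mild solution:
$$u(t)=S(t)\varphi+\Gamma u(t),\qquad \Gamma u=\sum_kG_kf_k(u),\qquad G_kg(t)=\int_0^tQ_kS(t-s)g(s)\,ds .$$
For the solutions we construct, the integrals converge in norm. For uniqueness it suffices that the identity hold against test functions with Fourier transform in $C_c^\infty(\mathbb R^n\setminus\{0\})$.

Given $r\le p\le\infty$, define $q$ by
$$1/q=\kappa(1/r-1/p).$$
In [MYZ], a triplet $(q,p,r)$ with $1<r\le p<\infty$ is *admissible* if $q>r$, and *generalized admissible* if $q>1$.

**Theorem A (Lebesgue data).** In (i)–(iii), let $1<r<\infty$, $r\ge r_*$ and $\varphi\in L^r$.

**(i) Existence.** There are $T>0$ and a solution $u\in C_b([0,T);L^r)\cap C((0,T);L^\infty)$ such that, for all $r<p\le\infty$ and $r\le\rho\le\infty$,
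$$\big\|\,t^{1/q}\|u(t)\|_p\big\|_{L^\rho((0,T),\,dt/t)}\le C\|\varphi\|_r,\qquad \lim_{t\to0}t^{1/q}\|u(t)\|_p=0. \tag{1}$$
In particular $u\in L^q(0,T;L^p)$ whenever $q\ge r$. If $r>r_*$, then $T$ depends on $\varphi$ only through $\|\varphi\|_r$.

**(ii) Uniqueness.** Let $\max(r,b+1)\le p\le\infty$, and exclude the case $p=r_*=b+1$. For any $T$, there is at most one solution in $C([0,T);L^r)\cap L^q(0,T;L^p)$. There is also at most one solution in $C([0,T);L^r)$ with $\sup_t t^{1/q}\|u(t)\|_p<\infty$.

**(iii) Blow-up rate.** If $r>r_*$ and the maximal existence time $T^*$ is finite, then
$$\|u(s)\|_r\ge C^{-1}\min_k\,(T^*-s)^{-\kappa(1/r_k-1/r)},\qquad 0\le s<T^* .$$

**(iv) Small data.** If every $r_k>1$ and $\max_k\|\varphi\|_{r_k}$ is small, there is a global solution satisfying the conclusions of (i) with $T=\infty$ for each $r=r_k$.

Let $\Delta_j$ be the usual dyadic blocks. Write $B_p=\dot B^{-\sigma}_{p,\infty}$, where $\sigma=n/r-n/p$, with norm $\sup_j2^{-j\sigma}\|\Delta_j\varphi\|_p$. We identify $\varphi\in B_p$ with $\sum_j\Delta_j\varphi$. Bernstein's inequality gives $L^r\subset B_r$, and $B_p\subset B_c$ for $p\le c$.

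**Theorem B (Besov data).** Suppose there is one nonlinear term. Let $r=r_*>1$ and $r\le p<r(b+1)$. There is $\varepsilon_0>0$ such that the following hold whenever $\|\varphi\|_{B_p}\le\varepsilon_0$.

**(i)** There is a global solution $u$ that is bounded in $B_p$, continuous in $B_p$ for $t>0$, and weak-$*$ continuous at $t=0$. It satisfies
$$\sup_{t>0}t^{\kappa(1/r-1/c)}\|u(t)\|_c\le C\|\varphi\|_{B_p}\qquad(p\le c\le\infty,\ c>r).$$
If $p>r$ and $t^{1/q}\|S(t)\varphi\|_p\to0$ as $t\to0$, then $t^{1/q}\|u(t)\|_p\to0$.

**(ii)** If also $\varphi\in L^r$, with any norm, then $u$ satisfies the conclusions of Theorem A(i) with $T=\infty$.

**(iii)** If $p>r$ and $p\ge b+1$, then $u$ coincides with every solution $v$ for which $t^{1/q}\|v(t)\|_p$ is bounded and has upper limit at most $\varepsilon_0$ at $t=0$.

### Relation to the statements in [MYZ]

Theorem A gives Theorems 4.1–4.4 and 5.1–5.5 of [MYZ], and their Remark 5.1(1). Theorem B gives their Theorems 6.1 and 6.2, and Remark 6.2. Some of those statements are worded more broadly than is true, which explains the following qualifications.

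* **Uniqueness.** The nonlinear estimates in [MYZ] assume $p>b+1$. If $p<b+1$, the nonlinearity need not be locally integrable on the stated class. Our solution still belongs to that class, and A(ii) with $p=\infty$ characterizes it. If $p=r_*=b+1$, uniqueness already fails for the semilinear heat equation [T].
* **The Besov range.** The abstract of [MYZ] says $1\le p\le\infty$, while its Section 6 assumes $r\le p<r(b+1)$. The upper bound cannot be dropped: for $u_t-\Delta u=u^3$ on $\mathbb R^3$, there are Schwartz data, arbitrarily small in $B_9$, that blow up [BCo]. For $p<r$, global existence follows from $B_p\subset B_r$. For $p\ge r(b+1)$, B(ii) holds with a threshold depending on $\|\varphi\|_r$. Indeed, for $r<c<r(b+1)$, Hölder's inequality gives $\|\varphi\|_{B_c}\le C\|\varphi\|_r^{1-\vartheta}\|\varphi\|_{B_p}^{\vartheta}$ with $0<\vartheta<1$.
* **The limit at $t=0$.** The limit $t^{1/q}\|u(t)\|_p\to0$ requires $p>r$ unless $\varphi=0$. It also fails for the small Besov datum $\varepsilon|x|^{-n/r}$ and a pure power nonlinearity, since the solution is then self-similar. Likewise $c=r$ is excluded in B(i) because a bound in $L^r$ forces $\varphi\in L^r$.
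* **Smallness in B(iii).** The argument in [MYZ] gives uniqueness in a small ball. Without some smallness, the rapidly decaying self-similar solutions of [HW] are nonzero solutions with datum $0$.

## 2. Previous proofs and what is new

The shortest proofs I know use the weighted contraction of Weissler [W] and Kato [K], Giga's $L^q_tL^p_x$ estimates [G], and Cannone's treatment of Besov data [C]. For $\alpha=1$, $d=0$, the weighted argument is concisely sketched in [BCo, §3].

That argument is short for one well-chosen $p$. The length of the full theorem comes from repeating it in other spaces. The proof in [MYZ] has separate Duhamel estimates for $L^q_tL^p_x$ and for weighted spaces. Each is split into the cases $p<r(b+1)$ and $p\ge r(b+1)$, and each case has a companion estimate in $L^r$. These eight estimates are then adapted to each type of nonlinearity, with a separate contraction for each class.

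Later work goes further with heavier tools. Zhai [Z] proves further Strichartz estimates. Ishige, Kawakami and Okabe [IKO] obtain existence for Morrey data using majorant kernels, approximation and compactness. Diebou and Phuc [DP] use parabolic capacities to find a data space for $\alpha=1$, $d=0$ that is optimal for nonnegative data.

The contribution here is the proof. Its main step is the inequality
$$t^{\kappa(1/r-1/p)}\|u(t)-S(t)\varphi\|_p\le\int_0^1h(t\tau)\,d\pi(\tau)\qquad(r\le p\le\infty),$$
where $h$ is a norm of the free solution and $\pi$ is a probability measure. The right side does not depend on $p$. Thus **one Duhamel estimate and one contraction give every existence statement above**, for all exponents at once. There is no case split in $p$, no bootstrap to higher exponents, and no restriction $p>b+1$ to remove afterwards.

A second simplification concerns uniqueness in the critical class $C([0,T);L^{r_*})$. It follows from Hölder's inequality and the same free estimate used for existence, without Lorentz spaces or maximal regularity (compare [T], [M]). I have not found the theorems proved in this way. Section 3 and Case 1 of Section 6 are standard, and are included in full.

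Besides the inequalities of Hölder, Young, Minkowski and Bernstein, we use two textbook facts [S].

* **Diagonal Marcinkiewicz theorem.** A sublinear operator of weak types $(1,1)$ and $(a,a)$ is of strong type $(r,r)$ for $1<r<a$.
* **Hardy–Littlewood inequality**, used only for uniqueness. Convolution with $|t|^{\gamma-1}$ maps $L^a(\mathbb R)$ to $L^q(\mathbb R)$ if $1<a<q<\infty$ and $\gamma=1/a-1/q$.

## 3. The free flow

Let $Q$ have a symbol that is smooth off the origin and homogeneous of degree $d\ge0$. Put $\delta=d/m$. Primes denote conjugate exponents.

**Lemma 1.** For $1\le a<c\le\infty$, and also for $a=c$ when $Q=I$,
$$\|QS(t)g\|_c\le Ct^{-\delta-\kappa(1/a-1/c)}\|g\|_a. \tag{2}$$
For $\sigma>0$ and $1\le p\le\infty$,
$$\|S(t)\varphi\|_p\le Ct^{-\sigma/m}\|\varphi\|_{\dot B^{-\sigma}_{p,\infty}}. \tag{3}$$

*Proof.* We use the usual dyadic argument (cf. [BCD, Ch. 2]). Let $\chi\in C_c^\infty(\mathbb R^n\setminus\{0\})$. For small $c_0>0$, the functions $Q(\xi)\chi(\xi)\exp(c_0s-s|\xi|^m)$, $s\ge0$, form a bounded set in the Schwartz class. By scaling, the kernel $K_{j,t}$ of $QS(t)\chi(2^{-j}D)$ satisfies
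$$\|K_{j,t}\|_e\le C2^{j(d+n/e')}\exp(-c_0t2^{jm}),\qquad 1\le e\le\infty. \tag{4}$$
Also $\sum_j2^{j\beta}\exp(-c_0t2^{jm})\le Ct^{-\beta/m}$ for every $\beta>0$.

Take $\chi$ to be the dyadic cutoff and $1/e'=1/a-1/c$. Summing and using Young's inequality gives (2) for $a<c$. Taking instead $\chi=1$ on the support of that cutoff, with $Q=I$, $e=1$ and $\beta=\sigma$, gives (3).

Finally, with $Q=I$ and the dyadic cutoff, the kernel of $S(1)$ is
$$\sum_{j>0}K_{j,1}+\sum_{j\le0}(K_{j,1}-K_{j,0})+\sum_{j\le0}K_{j,0}.$$
The first sum converges in $L^1$ by (4). So does the second, because (4) for the symbol $|\xi|^m$ gives $\|\partial_tK_{j,t}\|_1\le C2^{jm}$. The third is a Schwartz function. Hence the kernel is integrable, and scaling gives the case $a=c$. ∎

The kernels of $S(t)$ are thus dilates of an integrable function with integral $1$. So $S(t)$ is strongly continuous at $t=0$ on $L^a$ for $a<\infty$, and its kernel is continuous in $L^1$ for $t>0$. By the semigroup law, the operators in (2) are norm continuous for $t>0$.

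**Lemma 2** (cf. [G])**.** Let $1<r<p\le\infty$, $\varphi\in L^r$ and $h(t)=t^{\delta+\kappa(1/r-1/p)}\|QS(t)\varphi\|_p$. Then
$$\|h\|_{L^\rho(dt/t)}\le C\|\varphi\|_r\quad(r\le\rho\le\infty),\qquad \lim_{t\to0}h(t)=0 .$$

*Proof.* Put $y=t^\kappa$ and $\Phi\varphi(y)=t^{\delta-\kappa/p}\|QS(t)\varphi\|_p$. By (2),
$$\Phi\varphi(y)\le Cy^{-1/a}\|\varphi\|_a\qquad(1\le a<p).$$
So $\Phi$ has weak type $(a,a)$ for these $a$, and hence strong type $(r,r)$. This is the case $\rho=r$. Taking $a=r$ gives $\rho=\infty$, and the intermediate cases follow. Taking $r<a<p$ gives the limit for $\varphi\in L^r\cap L^a$, and density gives it in general. ∎

## 4. The averaging inequality

At time $t$, measure functions in $L^p\cap L^\infty$ at the length scale $t^{1/m}$:
$$|g|_{p,t}=\max\{t^{-\kappa/p}\|g\|_p,\ \|g\|_\infty\}=\max_{p\le c\le\infty}t^{-\kappa/c}\|g\|_c .$$
This quantity is nonincreasing in $p$. Hölder's inequality therefore holds with an *inequality* between the exponents:
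$$\big|\,|U|^\beta w\big|_{a,t}\le|U|_{P,t}^\beta\,|w|_{p,t}\qquad\text{if }\ \frac1a\le\frac\beta P+\frac1p. \tag{5}$$

**Lemma 3.** Let $1\le a<c\le\infty$ and $\eta>\delta$. For $t>0$ and $0<\tau<1$,
$$|QS(t-t\tau)g|_{c,t}\le Ct^{-\delta}(1-\tau)^{-\eta}\tau^{\kappa/a}|g|_{a,t\tau}.$$

*Proof.* For $\ell\in\{c,\infty\}$ and $a\le e<\ell$, (2) gives
$$t^{-\kappa/\ell}\|QS(t-t\tau)g\|_\ell\le Ct^{-\delta}(1-\tau)^{-\delta-\kappa(1/e-1/\ell)}\tau^{\kappa/e}|g|_{a,t\tau}.$$
For $\tau\le1/2$ take $e=a$. For $\tau>1/2$ take a fixed $e$ with $\delta+\kappa(1/e-1/\ell)\le\eta$. ∎

Fix a finite set $R\subset(1,\infty)$ and, for each $k$, an exponent $\bar r_k\in R$ with $\bar r_k\ge r_k$. *Except in A(iv), we simply take $R=\{r\}$ and $\bar r_k=r$.* Put
$$\theta_k=1-\delta_k-\kappa b_k/\bar r_k=\kappa b_k(1/r_k-1/\bar r_k)\ge0 .$$
Choose $\lambda$ with $1<\lambda<1+b_kr/\bar r_k$ for all $k$ and all $r\in R$. Then choose $\nu<1$ so close to $1$ that, for all $k$ and $r\in R$,
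$$a:=\nu^2r\ge1,\qquad \frac1a\le\frac{b_k}{\lambda\bar r_k}+\frac1{\lambda r}. \tag{6}$$
This is possible because the last expression exceeds $1/r$. Define
$$N_ru(t)=t^{\kappa/r}|u(t)|_{\lambda r,t},\qquad N_r^\sharp u(t)=t^{\kappa/r}|u(t)|_{\nu r,t}\ \ge\ N_ru(t).$$
For $0<T\le\infty$, let $E$ be the Banach space of continuous maps $u:(0,T)\to L^\infty\cap\bigcap_{r\in R}L^{\lambda r}$ with
$$\|u\|_E=\max_{r\in R}\ \sup_{0<t<T}N_ru(t)<\infty .$$

**Proposition 4.** There are $\varepsilon>0$ and a probability measure $\pi$ on $(0,1)$, both independent of $T$, with the following property. Suppose that $u_0\in E$ and
$$\|u_0\|_E\le A,\qquad T^{\theta_k}A^{b_k}\le\varepsilon\quad\text{for all }k, \tag{7}$$
where $\infty^0=1$. Then $u=u_0+\Gamma u$ has a unique solution with $\|u\|_E\le2A$. For each $r\in R$, the difference $u-u_0$ is continuous from $(0,T)$ to $L^{\nu r}\cap L^\infty$, and
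$$t^{\kappa(1/r-1/c)}\|u(t)-u_0(t)\|_c\le\int_0^1N_ru_0(t\tau)\,d\pi(\tau)\qquad(\nu r\le c\le\infty). \tag{8}$$

*Proof.* Let $\|u\|_E,\|v\|_E\le2A$ and $g_k=f_k(u)-f_k(v)$. By (5), (6) and (7),
$$|g_k(s)|_{a,s}\le C\big(As^{-\kappa/\bar r_k}\big)^{b_k}s^{-\kappa/r}N_r(u-v)(s)\le C\varepsilon\, s^{\delta_k-1-\kappa/r}N_r(u-v)(s).$$
Since $a<r$, we can fix $\eta<1$ larger than every $\delta_k$ and every $1-\kappa(1/a-1/r)$. Substitute $s=t\tau$ in $G_kg_k$ and apply Lemma 3 with $c=\nu r$. The powers of $t$ cancel, leaving
$$N_r^\sharp(G_kg_k)(t)\le C\varepsilon\int_0^1(1-\tau)^{-\eta}\,\tau^{\delta_k-1+\kappa(1/a-1/r)}\,N_r(u-v)(t\tau)\,d\tau .$$
Let $\mu$ be the probability measure on $(0,1)$ proportional to $[\tau(1-\tau)]^{-\eta}d\tau$, and put $Hh(t)=\int_0^1h(t\tau)\,d\mu(\tau)$. For small $\varepsilon$ we have shown that
$$N_r^\sharp(\Gamma u-\Gamma v)\le\tfrac12\,HN_r(u-v). \tag{9}$$
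By (5), $f_k(u)$ is continuous with values in $L^a$. Dominated convergence in $\tau$ then shows that $\Gamma u$ is continuous with values in $L^{\nu r}\cap L^\infty$.

The operator $H$ does not increase suprema, and $\Gamma0=0$. So (9) makes $u\mapsto u_0+\Gamma u$ a contraction of the ball $\|u\|_E\le2A$ into itself.

For the fixed point put $z=N_r^\sharp(u-u_0)$ and $h=N_ru_0$. By (9) with $v=0$, the function $z$ is bounded and $z\le\frac12H(h+z)$. Iterating gives
$$z\le\sum_{j\ge1}2^{-j}H^jh .$$
Each $H^j$ averages dilates against a probability measure, and $\sum_{j\ge1}2^{-j}=1$. This is (8). ∎

For two data satisfying (7), the same iteration of (9) gives (8) with $u,u_0$ replaced by $u-v,\,u_0-v_0$. This also yields Lipschitz dependence on the data.

## 5. Existence

Take $u_0(t)=S(t)\varphi$ and $h=N_ru_0$.

**Proof of A(i).** Lemma 2, with $p=\lambda r$ and $p=\infty$, gives
$$\|h\|_{L^\rho(dt/t)}\le C_0\|\varphi\|_r\quad(r\le\rho\le\infty),\qquad \lim_{t\to0}h(t)=0 .$$
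Thus (7) holds for small $T$, with $A=\sup_{(0,T)}h$. If $r>r_*$, every $\theta_k$ is positive, and it suffices that
$$T^{\theta_k}(C_0\|\varphi\|_r)^{b_k}\le\varepsilon\quad\text{for all }k. \tag{10}$$

Dilations preserve $dt/t$. By Minkowski's inequality, the right side of (8) therefore has $L^\rho(dt/t)$ norm at most $C_0\|\varphi\|_r$. By dominated convergence it tends to $0$ as $t\to0$. Hence (1) holds for $u-u_0$, and it holds for $u_0$ by Lemma 2. Taking $c=r$ in (8) gives $u\in C_b([0,T);L^r)$ with $u(0)=\varphi$. ∎

**Proof of A(iv).** Let $R$ be the set of all $r_k$, and let $\bar r_k=r_k$. Every $\theta_k$ is zero, so (7) holds with $T=\infty$ for small data. Apply the preceding paragraph to each $r\in R$. ∎

**Proof of B(i) and B(ii).** Take $\lambda=p/r$ if $p>r$, and any $\lambda\in(1,b+1)$ if $p=r$. By (3) and the inclusion $B_p\subset B_c$,
$$t^{\kappa(1/r-1/c)}\|u_0(t)\|_c\le C\|\varphi\|_{B_p}\qquad(c\ge p,\ c>r).$$
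In particular $h\le C\|\varphi\|_{B_p}$. Proposition 4 applies with $T=\infty$, and (8) gives the stated bounds for $u$.

The difference $u-u_0$ is bounded and continuous in $L^r\subset B_p$ for $t>0$. By (8) with $c=\nu r$, it tends to $0$ in $L^{\nu r}$ as $t\to0$. The free part is bounded and continuous in $B_p$ for $t>0$, because the kernel of $S(t)$ is bounded and continuous in $L^1$. Also $\Delta_ju_0(t)\to\Delta_j\varphi$ in $L^p$ for each $j$. Together with boundedness in $B_p$, these limits give $u(t)\to\varphi$ weak-$*$.

If $p>r$, then (2) gives $h(t)\le Ct^{1/q}\|S(t/2)\varphi\|_p$. So the last assertion of B(i) follows from (8). If $\varphi\in L^r$, Lemma 2 applies to this same $h$, and the second paragraph of the proof of A(i) gives B(ii). ∎

## 6. Uniqueness and blow-up

**Proof of A(ii).** Let $u,v$ be two solutions in the same class, and put $w=u-v$ and $U=|u|+|v|$. Both solutions are continuous in $L^r$, and both classes are preserved by restarting at a later time. It therefore suffices to prove that $w=0$ on some short interval $(0,T)$, with $T\le1$.

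By interpolation with $L^r$ we may assume $p<r(b+1)$. Since $\kappa b\le r$, this gives $q>b+1$. Applying (2) from $L^{p/(b_k+1)}$ to $L^p$ gives
$$\|w(t)\|_p\le C\sum_k\int_0^t(t-s)^{\theta_k+b_k/q-1}\,\|U(s)\|_p^{b_k}\|w(s)\|_p\,ds. \tag{11}$$

*Case 1: $p>r_*$.* Here $\theta_k+b_k/q=\kappa b_k(1/r_k-1/p)>0$. Let $\|w\|_Z$ be $\|w\|_{L^q(0,T;L^p)}$ or $\sup_{t<T}t^{1/q}\|w(t)\|_p$, according to the class. Then
$$\|w\|_Z\le C\sum_kT^{\theta_k}\|U\|_Z^{b_k}\|w\|_Z. \tag{12}$$
For the supremum norm, including $q=\infty$, this follows from (11) by a Beta integral. For $L^q$ with $q<\infty$, it follows from the Hardy–Littlewood inequality from $L^{q/(b_k+1)}$ to $L^q$.

It remains to see that the coefficient in (12) tends to $0$ with $T$. If $p=r$, every $\theta_k$ is positive. If $p>r$, we claim that $\|U\|_Z\to0$. This is clear for the $L^q$ norm.

For the supremum norm, estimate $\Gamma u$ as in (11), but in $L^c$ with $c$ slightly larger than $p$. The Beta integral shows that $t^{\kappa(1/r-1/c)}\|\Gamma u(t)\|_c$ is bounded. Also $\Gamma u(t)=u(t)-S(t)\varphi\to0$ in $L^r$. Interpolation and Lemma 2 give $t^{1/q}\|u(t)\|_p\to0$, and likewise for $v$. Thus $w=0$ for small $T$.

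*Case 2: $p=r=r_*>b+1$.* Fix $k$ and put $a=r/(b_k+1)>1$. We claim that, on $(0,T)$,
$$\|G_kg\|_{L^r_tL^r_x}\le C\|g\|_{L^r_tL^a_x}. \tag{13}$$
Choose $e\in(a,r)$ and a test function $\psi(t,x)$, and extend $g$ and $\psi$ by zero outside $(0,T)$. Put
$$X(s,y)=y^{\delta_k+\kappa(1/a-1/e)}\|Q_kS(y)g(s)\|_e,\qquad Y(t,y)=y^{\kappa(1/r'-1/e')}\|S(y)\psi(t)\|_{e'} .$$
The two exponents of $y$ add up to $1-\theta_k\le1$. Write $t=s+2y$, so that $y\le1$, and move half of the semigroup onto $\psi$. Hölder's inequality gives
$$\Big|\int\langle G_kg,\psi\rangle\,dt\Big|\le2\iint X(s,y)\,Y(s+2y,y)\,\frac{ds\,dy}y\le2\|X\|_{L^r(ds\,dy/y)}\|Y\|_{L^{r'}(dt\,dy/y)} .$$
By Lemma 2 in the variable $y$, the right side is at most $C\|g\|_{L^r_tL^a_x}\|\psi\|_{L^{r'}_tL^{r'}_x}$. This proves (13). The bilinear formulation is in the spirit of [KT].

Following [BCa], split $f_k(u)-f_k(v)$ according to whether $U>M$ or $U\le M$. Apply (13) to the first part. For the second, $\|U1_{U\le M}\|_{2r}\le C_M$, so (2) produces the integrable time kernel $(t-s)^{\beta_k-1}$, where $\beta_k=1-\delta_k-\kappa b_k/(2r)>0$. Therefore
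$$\|w\|_{L^r_tL^r_x}\le\sum_k\Big(C\sup_{t\le T}\|U1_{U>M}\|_r^{b_k}+C_MT^{\beta_k}\Big)\|w\|_{L^r_tL^r_x}.$$
On a compact time interval the functions $U(t)$ form a compact subset of $L^r$. So the supremum tends to $0$ as $M\to\infty$. Choosing $M$ large and then $T$ small gives $w=0$. ∎

**Proof of B(iii).** Inequalities (11) and (12) for the supremum norm use only the weighted $L^p$ bounds. For small $T$ we have $\|U\|_Z\le C\varepsilon_0$, so $w=0$ on $(0,T)$ if $\varepsilon_0$ is small. From then on $\|U(t)\|_p$ is bounded. Since the kernel in (11) is locally integrable, $w$ vanishes on successive intervals of a fixed length. ∎

**Proof of A(iii).** Consider solutions that are continuous in $L^r$, continuous in $L^\infty$ for $t>0$, and have $t^{\kappa/r}\|u(t)\|_\infty$ bounded near $0$. By A(ii) with $p=\infty$, they patch together to a maximal solution on $[0,T^*)$. It lies in all the spaces of A(i) on each shorter interval.

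Suppose $T^*<\infty$ and restart at $s<T^*$. Condition (10) for the datum $u(s)$ cannot hold with any $T>T^*-s$, since the solution would then extend beyond $T^*$. Hence, for some $k$,
$$(T^*-s)^{\theta_k}(C_0\|u(s)\|_r)^{b_k}\ge\varepsilon .$$
Since $\theta_k/b_k=\kappa(1/r_k-1/r)$, this is the stated bound. ∎

For one nonlinear term the exponent is $\frac1b-\frac d{2\alpha b}-\frac n{2\alpha r}$, as in [MYZ]. For several terms we obtain the exponent $\kappa(1/r_*-1/r)$ when $T^*-s\le1$, and for all $s$ with a constant depending on $T^*$. This is at least as large as the exponents in their Theorems 5.1–5.4.

## References

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[BCa] H. Brezis, T. Cazenave, A nonlinear heat equation with singular initial data, *J. Anal. Math.* 68 (1996), 277–304.

[BCo] L. Brandolese, F. Cortez, Blowup for the nonlinear heat equation with small initial data in scale-invariant Besov norms, *J. Funct. Anal.* 276 (2019), 2589–2604.

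[C] M. Cannone, *Ondelettes, paraproduits et Navier–Stokes*, Diderot, 1995.

[DP] G. Y. Diebou, N. C. Phuc, Optimal global well-posedness for semilinear heat equations, arXiv:2610.27365.

[G] Y. Giga, Solutions for semilinear parabolic equations in $L^p$ and regularity of weak solutions of the Navier–Stokes system, *J. Differential Equations* 62 (1986), 186–212.

[HW] A. Haraux, F. B. Weissler, Non-uniqueness for a semilinear initial value problem, *Indiana Univ. Math. J.* 31 (1982), 167–189.

[IKO] K. Ishige, T. Kawakami, S. Okabe, Existence of solutions to nonlinear parabolic equations via majorant integral kernel, arXiv:2101.06581.

[K] T. Kato, Strong $L^p$-solutions of the Navier–Stokes equation in $\mathbb R^m$, with applications to weak solutions, *Math. Z.* 187 (1984), 471–480.

[KT] M. Keel, T. Tao, Endpoint Strichartz estimates, *Amer. J. Math.* 120 (1998), 955–980.

[M] S. Monniaux, Uniqueness of mild solutions of the Navier–Stokes equation and maximal $L^p$-regularity, *C. R. Acad. Sci. Paris Sér. I* 328 (1999), 663–668.

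[MYZ] C. Miao, B. Yuan, B. Zhang, Well-posedness of the Cauchy problem for the fractional power dissipative equations, *Nonlinear Anal.* 68 (2008), 461–484. Theorem numbers refer to arXiv:math/0607456.

[S] E. M. Stein, *Singular Integrals and Differentiability Properties of Functions*, Princeton, 1970, Chapters I and V.

[T] E. Terraneo, Non-uniqueness for a critical non-linear heat equation, *Comm. Partial Differential Equations* 27 (2002), 185–218.

[W] F. B. Weissler, Local existence and nonexistence for semilinear parabolic equations in $L^p$, *Indiana Univ. Math. J.* 29 (1980), 79–102.

[Z] Z. Zhai, Strichartz type estimates for fractional heat equations, arXiv:0904.3259.
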